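\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{\textbf{A}\hspace{-3pt}}

\newcommand{\Zset}{\mathsf{Z}}
\newcommand{\Hset}{\mathsf{H}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PE}{\mathrm{E}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Niid}{\mathsf{N}_{\mathrm{iid}}}
\newcommand{\Nmc}{\mathsf{N}_{\tau}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Aref}[1]{\textbf{A}\ref{#1}}

\title{Rosenthal-type inequalities and sample complexity\\ for nonlinear statistics of Markov chains}
\author{Claude}
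\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $n$ steps of an unknown Markov chain with mixing time $\tau$ are worth a constant multiple of $n/\tau$ independent observations in every testing problem about its invariant distribution. If a problem requires $N(\delta)$ independent observations at error probability $\delta$, then the trajectory length it requires is $\tau\{N(\delta)+\log(1/\delta)\}$, up to universal constants. The upper bound extends to the estimation of any real functional and, at fixed confidence, to estimation in Euclidean, Hellinger or total variation distance. We also obtain a Rosenthal-type inequality, led by the asymptotic variance, for estimating the mean of a bounded function of $m$ variables, with constants free of $m$. Neither reversibility nor stationarity is assumed. These results cannot be reached by first decorrelating the sample, which must lose a logarithmic factor. They fail if uniform ergodicity is replaced by $V$-uniform ergodicity or by Wasserstein contraction. The proof combines subsampling with signed weights, a search over the unobserved regeneration times, and the Poisson chaos expansion.
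\end{abstract}

\section{Introduction}
Let $\varphi$ be a bounded symmetric real function of $m$ variables, and let $U_n$ be its $U$-statistic on $n\ge m$ independent observations with law $\pi$. Hoeffding's inequality \cite{H63} gives, for $p\ge2$,
\begin{equation}\label{eq:hoeffding}
\PE^{1/p}\bigl[|U_n-\pi^{\otimes m}(\varphi)|^p\bigr]\le C\,(pm/n)^{1/2}\,\|\varphi\|_\infty .
\end{equation}
The constant does not depend on $m$. Thus $\varphi$ may be the output of an arbitrary statistical procedure that uses a fixed fraction of the sample.

Suppose instead that we observe $n$ steps of a Markov chain with invariant distribution $\pi$ and mixing time $\tau$. For $m=1$, Durmus, Moulines, Naumov, Samsonov and Sheshukova \cite{DMNSS} proved Rosenthal-type inequalities whose leading term is the asymptotic variance and whose other terms are functions of $n/\tau$. A linear statistic therefore behaves as though it were computed from at least a constant multiple of $n/\tau$ independent observations. It is a common rule of thumb that $n/\tau$ is the \emph{effective sample size} for other purposes too. The usual justification is thinning: keep one observation in every $\tau\log(m/\delta)$, and couple the $m$ retained observations with independent ones. This works for every procedure, but costs $\tau m\log(m/\delta)$ steps. The extra factor has been removed for particular problems, by arguments that use their structure.

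In this paper we prove the rule of thumb with no structural assumption on the problem. Consider any test between two, or countably many, composite hypotheses about $\pi$. Let $\Niid(\delta)$ be its sample complexity for independent data, and $\Nmc(\delta)$ its sample complexity for one trajectory of an unknown chain with mixing time $\tau$. We show that
\begin{equation}\label{eq:intro1}
\Nmc(\delta)\asymp\tau\,\{\Niid(\delta)+\log(1/\delta)\},
\end{equation}
with universal constants, and we prove corresponding upper bounds for estimation. We also construct an estimator that satisfies the following counterpart of \eqref{eq:hoeffding}, for every initial distribution $\xi$:
\begin{equation}\label{eq:intro2}
\PE_\xi^{1/p}\bigl[\|\hat\theta_{n,p}-\pi^{\otimes m}(\varphi)\|^p\bigr]\le C\Bigl\{\Bigl(\frac pn\Bigr)^{1/2}\sigma_\pi(\psi)+\frac{pm\tau}{n}\,\|\varphi\|_\infty\Bigr\}.
\end{equation}
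Here $\psi$ is the influence function of $\varphi$ and $\sigma^2_\pi(\psi)$ is its asymptotic variance. The bound is informative for all orders $m$ up to a constant multiple of $n/(p\tau)$.

The difficulty is that a trajectory of length $C\tau m$ cannot be turned into $m$ nearly independent observations. We show that every method for doing so, even a data-dependent one, can require of order $m\log m$ steps when $\tau=1$. So the given procedure has to be run on subsamples that typically contain many dependent pairs, and on such inputs its output may be arbitrary.

Our method is to try every plausible configuration of the unobserved regeneration times. For each of them we average the procedure over the compatible subsamples, using signed weights that give each observation the same importance. We then select a configuration whose average changes least when further regeneration times are erased. The main estimate shows that the true configuration is stable in this sense, simultaneously for exponentially many erasures.

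Section~\ref{sec:main} states the results for each of the three ergodicity conditions considered in \cite{DMNSS}. Section~\ref{sec:lit} compares them with earlier work, and Section~\ref{sec:apps} gives applications. The proofs are in Section~\ref{sec:proofs}, which begins with an outline. Standard lemmas are collected in Appendix~\ref{app}.

\medskip\noindent\textbf{Notation and definitions.}
The state space $\Zset$ is standard Borel, and $\Hset$ is a separable real Hilbert space with norm $\|\cdot\|$. Under $\PP_\xi$, the sequence $(Z_k)_{k\ge0}$ is a Markov chain with kernel $\Q$ and initial distribution $\xi$. An \emph{estimator based on $n$ steps} is a measurable, possibly randomized, function of $Z_0,\dots,Z_{n-1}$. For $h:\Zset^k\to\Hset$, we write $\|h\|_\infty$ for the supremum norm and $\|h\|_2$ for the norm in $\mathrm L^2(\pi^{\otimes k})$. The letters $C,C_0,C_1,\dots$ denote positive universal constants, and $C$ may change from line to line.

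\section{Main results}\label{sec:main}
\subsection{Uniformly geometrically ergodic Markov kernels}
We use the same notion of mixing time as \cite{DMNSS}.
\begin{assumption}\label{A1}
The kernel $\Q$ has invariant distribution $\pi$, and $\tau\ge1$ is an integer such that
$|\Q^k(z,\mathsf A)-\pi(\mathsf A)|\le4^{-\lfloor k/\tau\rfloor}$ for all $k\ge0$, $z\in\Zset$ and measurable $\mathsf A$.
\end{assumption}
Our estimators use the number $\tau$, and no other information about $\Q$, $\pi$ or $\xi$. For a bounded symmetric measurable $\varphi:\Zset^m\to\Hset$, set
\begin{equation}\label{eq:psi}
\theta=\pi^{\otimes m}(\varphi),\qquad \psi(z)=m\bigl\{\pi^{\otimes(m-1)}(\varphi(z,\cdot))-\theta\bigr\},
\end{equation}
and let $\sigma_\pi^2(\psi)=\|\psi\|_2^2+2\sum_{k\ge1}\pi(\langle\psi,\Q^k\psi\rangle)$.

\begin{theorem}\label{thm:rosenthal}
For every $m,n,\tau\ge1$, $p\ge2$ and $\varphi$ as above, there is an estimator $\hat\theta_{n,p}$ based on $n$ steps such that \eqref{eq:intro2} holds for every $\Q$ satisfying \Aref{A1} and every $\xi$. Moreover, if $n\ge C_0m\tau$, there is an estimator $\hat\theta_n$ such that, for all such $\Q,\xi$ and all $s>0$,
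\begin{equation}\label{eq:linear}
\PP_\xi\Bigl(\Bigl\|\hat\theta_n-\theta-\frac1n\sum_{k=0}^{n-1}\psi(Z_k)\Bigr\|>s\,\frac{m\tau}{n}\,\|\varphi\|_\infty\Bigr)\le Cs^{-1/4}.
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proof1}. One always has $\sigma_\pi^2(\psi)\le8m\tau\|\varphi\|_\infty^2$ (Lemma~\ref{lem:linear}). Hence \eqref{eq:intro2} gives \eqref{eq:hoeffding} with $n$ replaced by $n/\tau$ whenever $n\ge pm\tau$.

The ordinary $U$-statistic does not satisfy \eqref{eq:intro2}. Take $\pi$ without atoms, $\Q(z,\cdot)=\frac14\delta_z+\frac34\pi$, and let $\varphi$ indicate that its arguments are distinct. Then $\theta=1$, but the $U$-statistic tends to $0$ once $m^2/n\to\infty$, as in the birthday problem.

The next theorem transfers an arbitrary procedure from independent to Markovian data. A metric $\mathsf d$ has \emph{negative type} if $\exp(-s\mathsf d)$ is a positive definite kernel for every $s>0$. Examples are Hilbert norms and $\mathrm L^1$ norms \cite{Sch}, and hence the Hellinger and total variation distances.

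\begin{theorem}\label{thm:transfer}
Let $T$ be a possibly randomized estimator that maps $\Zset^m$ to a set $\Theta$. Let $\tau\ge1$, $\varepsilon>0$ and $\delta\in(0,1/3]$. In each case below there is an estimator $T'$ based on $n$ steps such that the stated implication holds for every $\Q$ satisfying \Aref{A1}, every $\xi$ and every $\vartheta\in\Theta$.
\begin{enumerate}
\item[(a)] If $\Theta$ is countable and $n\ge C\tau\{m+\log(1/\delta)\}$:
\[
\pi^{\otimes m}(T\ne\vartheta)\le\delta\quad\Longrightarrow\quad\PP_\xi(T'\ne\vartheta)\le\delta .
\]
\item[(b)] If $\Theta=\mathbb R$ and $n\ge C\tau\{m+\log(1/\delta)\}$:
\[
\pi^{\otimes m}(|T-\vartheta|>\varepsilon)\le\delta\quad\Longrightarrow\quad\PP_\xi(|T'-\vartheta|>2\varepsilon)\le\delta .
\]
\item[(c)] If $(\Theta,\mathsf d)$ is a separable metric space of negative type and $n\ge C\tau m\log(1/\delta)$:
\[
\pi^{\otimes m}(\mathsf d(T,\vartheta)>\varepsilon)\le1/3\quad\Longrightarrow\quad\PP_\xi(\mathsf d(T',\vartheta)>31\varepsilon)\le\delta .
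\]
\end{enumerate}
\end{theorem}

The estimator $T'$ uses the trajectory only through the output distributions of $T$ on subsamples. The theorem therefore also covers hidden Markov models, where $T$ sees only a function of the state.

Part (a) is sharp for every individual problem. Let $\mathfrak P$ be any set of probability measures on $\Zset$, and let $\pi\mapsto\vartheta(\pi)$ be a nonconstant map from $\mathfrak P$ to a countable set. Let $\Niid(\delta)$ be the least number of independent observations from which some estimator finds $\vartheta(\pi)$ with probability at least $1-\delta$, for all $\pi\in\mathfrak P$. Let $\Nmc(\delta)$ be the least number of steps from which some estimator does so for all $\xi$ and all $\Q$ satisfying \Aref{A1} with $\pi\in\mathfrak P$. Both numbers may be infinite.

\begin{theorem}\label{thm:complexity}
For every such problem, every $\tau\ge1$ and every $\delta\in(0,1/3]$,
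\[
C^{-1}\tau\{\Niid(\delta)+\log(1/\delta)\}\le\Nmc(\delta)\le C\tau\{\Niid(\delta)+\log(1/\delta)\}.
\]
\end{theorem}

Theorems~\ref{thm:transfer} and~\ref{thm:complexity} are proved in Section~\ref{sec:proof2}. The following proposition shows that they cannot be obtained by simulating independent data.

\begin{proposition}\label{prop:extract}
Let $\Zset=[0,1]$, $m\ge16$ and $n\le(m-1)\log_2(m)/8$. For every randomized map $F:\Zset^n\to\Zset^m$, there are a kernel satisfying \Aref{A1} with $\tau=1$ and a set $\mathsf E\subset\Zset^m$ such that
\[
\pi^{\otimes m}(\mathsf E)\ge3/4,\qquad\PP_\pi\bigl(F(Z_0,\dots,Z_{n-1})\in\mathsf E\bigr)\le1/4 .
\]
\end{proposition}

Our results concern the number of observations only. The estimators take exponential time to compute, and the constants are large. We do not know whether part (c) holds for every metric, or whether its dependence on $\delta$ can be made the same as in (a) and (b).

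\subsection{$V$-uniformly geometrically ergodic Markov kernels}
For $V:\Zset\to[\rme,\infty)$ and a signed measure $\chi$, write $\|\chi\|_V=\int V\,\rmd|\chi|$.
\begin{assumption}\label{A2}
The invariant distribution satisfies $\pi(V)<\infty$, and
$\|\Q^k(z,\cdot)-\Q^k(z',\cdot)\|_V\le\varkappa\,4^{-\lfloor k/\tau\rfloor}\{V(z)+V(z')\}$ for all $k,z,z'$.
\end{assumption}
Under this weaker condition a logarithmic loss is unavoidable, even for two simple hypotheses.

\begin{proposition}\label{prop:V}
Let $m\ge4$ be a power of two. There are two kernels satisfying \Aref{A2} with the same $V$, $\tau=5$, $\varkappa=3/2$ and $\pi(V)\le2\rme$, with the following properties. Their invariant distributions can be distinguished with error probability at most $1/3$ from $2m$ independent observations. Doing so from a stationary trajectory requires at least $(m/3-1)\log_2m$ steps.
\end{proposition}

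\subsection{Markov kernels contracting in Wasserstein distance}
Without mixing in total variation there is no general effective sample size.

\begin{proposition}\label{prop:W}
For every $n\ge1$ there are a finite metric space $(\Zset,\mathsf d)$ of diameter $1$ and two families of kernels, all satisfying $\mathbf W_1(\Q(z,\cdot),\Q(z',\cdot))\le\mathsf d(z,z')/2$, with the following properties. Two independent observations from the invariant distribution identify the family with error probability at most $1/4$. Every test based on $n$ stationary steps has error probability at least $1/2$ for some kernel.

The same holds with the contraction replaced by reversibility and a universal lower bound on the absolute spectral gap.
\end{proposition}

The kernels in the first assertion satisfy the Wasserstein assumptions of \cite[Section~2.3]{DMNSS} with cost $\mathsf d^2$, constant $V$ and $\tau=1$. The three propositions are proved in Section~\ref{sec:examples}.

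\section{Literature review}\label{sec:lit}
\textbf{Linear and Lipschitz statistics.} Theorem~1 of \cite{DMNSS} bounds the moments of the ergodic average under \Aref{A1}, with an intermediate term of order $(\tau/n)^{3/4}$. Peng, Xin and Zhang \cite{PXZ} remove this term and treat matrix-valued functions. Theorem~\ref{thm:rosenthal} is thus of interest for large $m$. See \cite{GLSS} for matrix sums under a spectral gap, \cite{Rao} for Banach-valued sums, \cite{Ada} for suprema of sums, and \cite{MPR} for sums of mixing sequences. Paulin \cite{Pau} proves a bounded difference inequality that is linear in $\tau$. It requires a Lipschitz condition, and it centers a statistic at its Markovian expectation, which may be far from its expectation under independence.

\textbf{$U$-statistics of Markov chains.} Variance bounds for kernels of fixed order are given in \cite{FMPV}, and exponential inequalities for order two in \cite{DDL}. Bertail and Cl\'emen\c con \cite{BC} approximate a Markovian $U$-statistic by a $U$-statistic of regeneration blocks. This is the closest antecedent of our construction. In our setting the order is proportional to the number of blocks, and the regeneration times cannot in general be estimated.

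\textbf{Inference from one trajectory.} The standard general reduction is the blocking method of Yu \cite{Yu}, which loses a logarithm under geometric mixing. For agnostic least squares regression, \cite{NWBJN} shows that a factor $\tau$ is necessary and that thinning is optimal up to logarithms. Kumar and Sarkar \cite{KS} remove the logarithm of thinning for streaming principal component analysis. The missing mass is estimated in \cite{PMT} at a rate that is optimal up to a logarithm. We know of no earlier reduction that applies to all testing problems and loses only a constant.

\textbf{Origin of the tools.} Regeneration is due to \cite{AN,Num}, and Lemma~\ref{lem:doeblin} is in the spirit of the comparisons of mixing parameters in \cite{ALW}. The selection rule \eqref{eq:select} is of Goldenshluger--Lepski type \cite{GL}. We also use Lepski's method \cite{Lep}, the median trick \cite{NY}, and the Fock space identity of Last and Penrose \cite{LP}. Signed sampling weights appear in the extrapolation of Good and Toulmin \cite{GT}. Han and Niles-Weed \cite{HNW} study another situation in which symmetrization makes a law close to a product. The construction in Proposition~\ref{prop:W} is a secret sharing scheme. The new ingredients are the averages \eqref{eq:Lambda} and their uniform stability under erasure of regeneration times (Lemma~\ref{lem:merge}).

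\section{Applications}\label{sec:apps}
\subsection{Stochastic approximation}
Let $\theta^\star\in\mathbb R^d$ solve $\int H(\theta^\star,z)\,\pi(\rmd z)=0$. Let $T$ be the output of any stochastic approximation scheme after $m$ observations, for instance the averaged linear scheme of \cite[Section~4.1]{DMNSS}. Suppose that $\PE\|T-\theta^\star\|^2\le\varepsilon^2$ for independent noise. By Chebyshev's inequality and Theorem~\ref{thm:transfer}(c), accuracy $54\varepsilon$ is attainable with probability $1-\delta$ from $C\tau m\log(1/\delta)$ steps of any noise satisfying \Aref{A1}. The dependence on dimension and conditioning is that of the independent case, and no stability analysis under Markovian noise is needed. The resulting estimator is not an online algorithm.

\subsection{Testing and estimating properties of the invariant distribution}
Let $\Zset$ have $k$ points. For small $\varepsilon$ and $\delta$, the sample complexity of testing whether $\pi$ is uniform or at total variation distance at least $\varepsilon$ from uniform is determined in \cite{DGPP}. Combining it with Theorem~\ref{thm:complexity} gives
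\[
\Nmc(\delta)\asymp\tau\,\varepsilon^{-2}\bigl\{\sqrt{k\log(1/\delta)}+\log(1/\delta)\bigr\}.
\]
The entropy of $\pi$ can be estimated to fixed accuracy from $O(k/\log k)$ independent observations \cite{VV,WY}. Thinning turns this into $O(\tau k)$ steps, and so loses the whole gain over the plug-in estimator. Theorem~\ref{thm:transfer}(b) shows that $O(\tau k/\log k)$ steps suffice.

\section{Proofs}\label{sec:proofs}
\subsection{Outline of the proof technique}\label{sec:outline}
Fix $\alpha=2^{-13}$ and $q=1/2000$. By Lemma~\ref{lem:doeblin}, the kernel $\mathrm P=\Q^{14\tau}$ can be written as
\begin{equation}\label{eq:doeblin}
\mathrm P(x,\cdot)=(1-\alpha)\nu+\alpha\,\mathrm R(x,\cdot)
\end{equation}
for a probability measure $\nu$ and a Markov kernel $\mathrm R$. We first consider any chain $X_1,\dots,X_n$ with a kernel of this form, invariant distribution $\pi$, and arbitrary initial law.

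A \emph{link} is a pair $\{i,i+1\}\subset\{1,\dots,n\}$. A set $M$ of links cuts $\{1,\dots,n\}$ into connected components, which we call its \emph{blocks}. Those containing $1$ or $n$ are \emph{end blocks}, and the others are \emph{inner blocks}. Realize the chain by tossing a coin at each step to choose between $\nu$ and $\mathrm R$. Let $\omega$ be the set of links at which $\mathrm R$ is used. Each link belongs to $\omega$ independently with probability $\alpha$. The set $\omega$ is not observed.

\paragraph{Signed subsampling.} A \emph{statistic} $\phi$ is a collection of symmetric measurable maps $\Zset^k\to\Hset$, one for each $k\ge0$. For a bounded statistic and a set $M$ of links, define
\begin{equation}\label{eq:Lambda}
\Lambda_M=\sum_S q^{|S|}\prod_{B\text{ inner},\ B\cap S=\emptyset}(1-q|B|)\;\phi\bigl((X_i)_{i\in S}\bigr).
\end{equation}
The sum runs over the sets $S$ that contain at most one index from each inner block of $M$ and none from the end blocks. Each index in an inner block is selected with total weight exactly $q$, whatever $M$ is. The price is that $1-q|B|$ is negative for long blocks.

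\paragraph{Selection.} A \emph{family} is a possibly empty set $\cI$ of disjoint integer intervals in $\{1,\dots,n\}$, each with at least two points. Its weight is
\[
w(\cI)=|\cI|!\prod_{I\in\cI}\frac{\rme^{|I|}}{n}.
\]
An interval $I$ with $|I|\ge2$ is \emph{$M$-heavy} if $M$ contains at least half of its $|I|-1$ links. Put $\gamma(M)=\sum_{\cI}2^{|\cI|}w(\cI)$, where the sum is over families of $M$-heavy intervals.

For an integer $u\ge1$, let $\cM_u$ consist of the sets $M$ such that $\gamma(M)\le\rme^u$ and no $M$-heavy interval with more than $u$ points contains $1$ or $n$. Note that $\emptyset\in\cM_u$. Our estimator is $\hat\Lambda_u=\Lambda_{\hat M}$, where
\begin{equation}\label{eq:select}
\hat M\in\operatorname*{arg\,min}_{M\in\cM_u}\ \max_{M'\in\cM_u}\|\Lambda_{M\cup M'}-\Lambda_M\|,
\end{equation}
with ties broken in a fixed order.

\paragraph{Chaos expansion.} Let $\eta$ be a sample of $K$ independent points with law $\pi$, where $K$ is an independent Poisson variable with mean $\lambda=qn$. Define
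\[
\phi_k(x_1,\dots,x_k)=\sum_{A\subset\{1,\dots,k\}}(-1)^{k-|A|}\,\PE\bigl[\phi(\eta,(x_i)_{i\in A})\bigr],\qquad v_k^2=\frac{\lambda^k}{k!}\|\phi_k\|_2^2 .
\]
In particular $\phi_0=\PE\phi(\eta)$. The Fock space identity \cite[Theorem~1.1]{LP}, applied to each coordinate, states that for every square integrable statistic
\begin{equation}\label{eq:fock}
\PE\|\phi(\eta)\|^2=\sum\nolimits_{k\ge0}v_k^2 .
\end{equation}
Put $v^2=\sum_{k\ge1}v_k^2=\PE\|\phi(\eta)-\phi_0\|^2$ and $\rho^2=\sum_{k\ge2}v_k^2$.

\begin{proposition}\label{prop:key}
Assume \eqref{eq:doeblin}. Let $\phi$ be a bounded statistic, let $1\le u\le n/2$ be an integer, and put $Y=\phi_0+q\sum_{i=1}^n\{\phi_1(X_i)-\pi(\phi_1)\}$. For every initial law and every $s>0$,
\begin{align}
\PP\bigl(\|\hat\Lambda_u-\phi_0\|>s\bigr)&\le3\rme^{-u}+16\,\rme^{3u}v/s,\label{eq:key1}\\
\PP\bigl(\|\hat\Lambda_u-Y\|>s+6qu\|\phi_1\|_\infty\bigr)&\le3\rme^{-u}+9\,\rme^{3u}\rho/s.\label{eq:key2}
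\end{align}
\end{proposition}

The proof is in Section~\ref{sec:aux}. Its idea is as follows. Merging two inner blocks does not change the terms of $\Lambda_M$ that involve $\phi_0$ and $\phi_1$, because the selection weights stay equal to $q$. The first term that changes has size $q^2\|\phi_2\|_2$, which is of order at most $qv/n$ by \eqref{eq:fock}. Hence even $n$ mergers, chosen after seeing the data, have a total effect of order $qv$. The proof controls all higher orders in the same way.

\subsection{Proof of Theorem~\ref{thm:rosenthal}}\label{sec:proof1}
We may assume that $\|\varphi\|_\infty=1$, so that $\|\psi\|_\infty\le2m$.

\emph{Step 1: kernels satisfying \eqref{eq:doeblin}.} Suppose that $qn\ge2m$. Let $\phi$ be the $U$-statistic of $\varphi$ on samples of size at least $m$, and $0$ on smaller samples. Put $Y^*=\theta+n^{-1}\sum_{i=1}^n\psi(X_i)$. By Lemma~\ref{lem:U}, $Y=\PP(K\ge m)\,Y^*$, and each of $\|Y-Y^*\|$, $\|\phi_1\|_\infty$ and $\rho$ is at most $Cm/n$. Thus \eqref{eq:key2} gives
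\begin{equation}\label{eq:step1}
\PP\bigl(\|\hat\Lambda_u-Y^*\|>C\rme^{4u}m/n\bigr)\le4\rme^{-u}.
\end{equation}
For $u>n/2$ set $\hat\Lambda_u=0$. Then \eqref{eq:step1} still holds, since $\|Y^*\|\le3m$.

\emph{Step 2: kernels satisfying \Aref{A1}.} Let $\ell=14\tau$ and $W_j=(Z_{j\ell},\dots,Z_{(j+1)\ell-1})$. By Lemma~\ref{lem:doeblin}, $(W_{2i})_{i\ge0}$ and $(W_{2i+1})_{i\ge0}$ are Markov chains on $\Zset^\ell$ whose kernel has the form \eqref{eq:doeblin}. Their invariant distribution is the law of $W_0$ under $\PP_\pi$.

Define a function of $m$ elements of $\Zset^\ell$ by averaging $\varphi$ over the $\ell^m$ ways to pick one coordinate from each. Its mean is $\theta$, and its influence function is the average of $\psi$ over the $\ell$ coordinates. Apply Step~1 to this function and to the first $n'=\lfloor n/(2\ell)\rfloor$ terms of each of the two chains. This is possible if $C_0$ is large enough.

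Let $\hat\theta^{(u)}$ be the mean of the two estimators. The mean of their targets is $\theta+(2n'\ell)^{-1}\sum_{k<2n'\ell}\psi(Z_k)$, which is within $8m\ell/n$ of $\bar Y=\theta+n^{-1}\sum_{k<n}\psi(Z_k)$. Therefore
\[
\PP_\xi\bigl(\|\hat\theta^{(u)}-\bar Y\|>\Delta_u\bigr)\le8\rme^{-u},\qquad\Delta_u=C_1\rme^{4u}m\tau/n .
\]

\emph{Step 3: choice of $u$.} Let $\hat u$ be the least $u$ such that $\|\hat\theta^{(u)}-\hat\theta^{(u')}\|\le2\Delta_{u'}$ for all $u'\ge u$. It is finite because $\hat\theta^{(u)}=0$ for large $u$. Set $\hat\theta_n=\hat\theta^{(\hat u)}$.

Fix $u$. With probability at least $1-13\rme^{-u}$, we have $\|\hat\theta^{(u')}-\bar Y\|\le\Delta_{u'}$ for all $u'\ge u$. On this event $\hat u\le u$, and so $\|\hat\theta_n-\bar Y\|\le3\Delta_u$. This proves \eqref{eq:linear}.

\emph{Step 4: moments.} Let $k=\lceil16p\rceil$ and $n_1=\lfloor n/k\rfloor$. If $n_1<C_0m\tau$, the estimator $0$ satisfies \eqref{eq:intro2}. Otherwise put $\Delta=n_1^{-1/2}\sigma_\pi(\psi)+m\tau/n_1$. By \eqref{eq:linear} and Lemma~\ref{lem:linear},
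\[
\sup\nolimits_\xi\PP_\xi\bigl(\|\hat\theta_{n_1}-\theta\|>s\Delta\bigr)\le C_2s^{-1/4},\qquad s>0 .
\]
Compute this estimator on $k$ consecutive segments of length $n_1$. Among the $k$ values, let $\hat\theta_{n,p}$ be the center of a smallest closed ball containing more than half of them. If more than half lie within $s\Delta$ of $\theta$, that ball has radius at most $2s\Delta$ and contains one of them. Then $\|\hat\theta_{n,p}-\theta\|\le3s\Delta$.

By the Markov property, for $s\ge s_0=2^8C_2^4$,
\[
\PP_\xi\bigl(\|\hat\theta_{n,p}-\theta\|>3s\Delta\bigr)\le2^k(C_2s^{-1/4})^{k/2}=(s_0/s)^{k/8}\le(s_0/s)^{2p}.
\]
Integration gives $\PE_\xi\|\hat\theta_{n,p}-\theta\|^p\le2(3s_0\Delta)^p$, which is \eqref{eq:intro2}.\qed

\subsection{Proof of Theorems~\ref{thm:transfer} and~\ref{thm:complexity}}\label{sec:proof2}
\paragraph{Proof of Theorem~\ref{thm:transfer}(a).} By Lemma~\ref{lem:vote}, a vote among $3600$ copies of $T$ uses $m_1=3600m$ independent observations and has error probability at most $\delta_1=\delta^{72}$. Let $\Hset=\ell^2(\Theta)$, with canonical basis $(e_a)_{a\in\Theta}$. Let $\varphi:\Zset^{m_1}\to\Hset$ be the vector of output probabilities of the vote, averaged over permutations of the observations. Let $\phi$ be its $U$-statistic, set to $0$ on samples of size less than $m_1$.

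Use $n'$ terms of the chain $X_i=Z_{14\tau(i-1)}$, where $\lambda=qn'\ge2m_1+8\log(1/\delta_1)$. This takes at most $C\tau\{m+\log(1/\delta)\}$ steps. Every probability vector $x$ satisfies $\|x-e_\vartheta\|^2\le2(1-x_\vartheta)$, and $\PP(K<m_1)\le\rme^{-\lambda/8}\le\delta_1$. Hence
\[
v^2+\|\phi_0-e_\vartheta\|^2=\PE\|\phi(\eta)-e_\vartheta\|^2\le3\delta_1\le1/16 .
\]
Apply \eqref{eq:key1} with $s=1/4$ and $u=\lceil\log(1/\delta_1)/8\rceil\le n'/2$. We get
\begin{equation}\label{eq:half}
\PP_\xi\bigl(\|\hat\Lambda_u-e_\vartheta\|>1/2\bigr)\le(3+64\sqrt3\,\rme^3)\,\delta_1^{1/8}\le2300\,\delta^9\le\delta/2 .
\end{equation}
At most one $a\in\Theta$ satisfies $\|\hat\Lambda_u-e_a\|\le1/2$. Let $T'$ be this element if it exists, and a fixed element otherwise.\qed

\paragraph{Proof of Theorem~\ref{thm:transfer}(b).} For $a\in\{0,1,2\}$, partition $\mathbb R$ into the cells $[6\varepsilon k+2\varepsilon a,\,6\varepsilon(k+1)+2\varepsilon a)$, $k\in\mathbb Z$. Let $T_a$ be the center of the cell containing $T$, and let $T_a'$ be given by part (a).

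The interval $(\vartheta-\varepsilon,\vartheta+\varepsilon]$ contains exactly one point of $2\varepsilon\mathbb Z$. So for two values of $a$, the interval $[\vartheta-\varepsilon,\vartheta+\varepsilon]$ lies in a single cell, whose center is within $2\varepsilon$ of $\vartheta$. By \eqref{eq:half}, with probability at least $1-\delta$ both corresponding $T_a'$ equal these centers. Take for $T'$ the median of $T_0',T_1',T_2'$.\qed

\paragraph{Proof of Theorem~\ref{thm:transfer}(c).} There is a continuous map $\Psi$ from $\Theta$ to the unit sphere of a separable Hilbert space with $\langle\Psi(a),\Psi(b)\rangle=\exp\{-\mathsf d(a,b)/(10\varepsilon)\}$. Let $\varphi$ be $\Psi(T)$ averaged over the randomization of $T$ and over permutations of its arguments. Then $\theta=\PE\Psi(T)$ satisfies
\[
\langle\theta,\Psi(\vartheta)\rangle\ge\tfrac23\rme^{-1/10}>0.6,\qquad\langle\theta,\Psi(a)\rangle\le\tfrac13+\rme^{-3}<0.4\quad\text{if }\mathsf d(a,\vartheta)>31\varepsilon .
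\]
Apply Theorem~\ref{thm:rosenthal} with $p=2\vee\log(1/\delta)$. By Lemma~\ref{lem:linear} and Markov's inequality, $\|\hat\theta_{n,p}-\theta\|\le1/10$ with probability at least $1-\delta$. Let $T'$ be the first element $a$ of a fixed dense sequence such that $\langle\hat\theta_{n,p},\Psi(a)\rangle>1/2$, or a fixed element if there is none. On the event above such an element exists, and it is within $31\varepsilon$ of $\vartheta$.\qed

\paragraph{Proof of Theorem~\ref{thm:complexity}.} The upper bound is Theorem~\ref{thm:transfer}(a). For the lower bound, assume that $n=\Nmc(\delta)$ is finite. For $\pi\in\mathfrak P$, the kernel $\Q(z,\cdot)=4^{-1/\tau}\delta_z+(1-4^{-1/\tau})\pi$ satisfies \Aref{A1}. Start it at a fixed point.

With probability at least $4^{-n/\tau}$ it makes no draw from $\pi$. Since $\vartheta$ is not constant, this forces $2\delta\ge4^{-n/\tau}$, and hence $n\ge\frac14\tau\log(1/\delta)$.

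By Markov's inequality, the number of draws from $\pi$ is at most $m=\lceil9n/\tau\rceil$ with probability at least $5/6$. Conditionally on this event, the trajectory can be simulated from $m$ independent observations. Thus $m$ independent observations suffice for error probability $6\delta/5$. As $(6\delta/5)^2\le\delta$, Lemma~\ref{lem:vote} gives $\Niid(\delta)\le100m\le Cn/\tau$.\qed

\subsection{Auxiliary lemmas and proof of Proposition~\ref{prop:key}}\label{sec:aux}
We keep the setting of Section~\ref{sec:outline}. For a partition $\cP$ into intervals, let $\Gamma(\cP)=\sum_{\cI}w(\cI)$, where the sum is over families $\cI\subset\cP$.

\begin{lemma}\label{lem:links}
We have $\PP(\omega\notin\cM_u)\le3\rme^{-u}$. If $M,M'\in\cM_u$, then the end blocks of $M\cup M'$ have at most $u$ points, and the partition $\cP$ into blocks of $M\cup M'$ satisfies $\Gamma(\cP)\le\rme^{2u}$.
\end{lemma}
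\begin{proof}
An interval with $l$ points is $\omega$-heavy with probability at most $(2\sqrt\alpha)^{l-1}$. These events are independent for disjoint intervals, and there are at most $n$ intervals of each length. Hence
\[
\PE\gamma(\omega)\le\sum_{c\ge0}\Bigl(2\sum_{l\ge2}\rme^l(2\sqrt\alpha)^{l-1}\Bigr)^c\le\sum_{c\ge0}2^{-c}=2 .
\]
The second condition defining $\cM_u$ fails with probability at most $2\sum_{l>u}(2\sqrt\alpha)^{l-1}\le\rme^{-u}$. Markov's inequality gives the first claim.

A block of $M\cup M'$ with at least two points is $M$-heavy or $M'$-heavy. This bounds the end blocks. It also splits each family $\cI\subset\cP$ into an $M$-heavy family $\cI_1$ and an $M'$-heavy family $\cI_2$. Since $|\cI|!\le2^{|\cI|}\,|\cI_1|!\,|\cI_2|!$, we get $\Gamma(\cP)\le\gamma(M)\gamma(M')$.
\end{proof}

\paragraph{Series of random measures.} We multiply signed measures by tensor product. As they will only act on symmetric functions, we treat this product as commutative. A \emph{series} is a formal sum $F=\sum_{k\ge0}F_k$, where $F_k$ is a random finite signed measure on $\Zset^k$. For example, $\rme^{a\pi}=\sum_ka^k\pi^{\otimes k}/k!$.

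Let $\tn{F_k}$ be the least constant such that $\PE^{1/2}\|F_k(h)\|^2\le\tn{F_k}\,\|h\|_2$ for all bounded symmetric $h:\Zset^k\to\Hset$. For $t>0$ put $\tn F_t=\sum_k\tn{F_k}t^k$. If $F$ and $G$ are independent, conditioning on $G$ gives
\[
\PE\|(F_kG_l)(h)\|^2\le\tn{F_k}^2\int\PE\|G_l(h(x,\cdot))\|^2\,\pi^{\otimes k}(\rmd x)\le\tn{F_k}^2\,\tn{G_l}^2\,\|h\|_2^2 .
\]
Therefore
\begin{equation}\label{eq:submult}
\tn{F_kG_l}\le\tn{F_k}\,\tn{G_l},\qquad\tn{FG}_t\le\tn F_t\,\tn G_t\qquad\text{for independent }F,G .
\end{equation}

Continue the chain beyond time $n$, and cut it just before each draw from $\nu$. We call the pieces \emph{tours} and number them $0,1,2,\dots$. Let $D_j=\sum_i\delta_{X_i}$, the sum being over the times in tour $j$. The measures $D_1,D_2,\dots$ are independent and identically distributed. Put $\mu=1/(1-\alpha)$ and $\bar D_j=D_j-\mu\pi$.

\begin{lemma}\label{lem:tour}
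For $j\ge1$, we have $\PE D_j=\mu\pi$, $\tn{D_j}\le2$ and $\tn{\bar D_j}\le2$.
\end{lemma}
\begin{proof}
In law, $D_j=\sum_{a<L}\delta_{X'_a}$, where $(X'_a)_{a\ge0}$ is an $\mathrm R$-chain started from $\nu$, and $L$ is independent of it with $\PP(L>a)=\alpha^a$. Iterating $\pi=(1-\alpha)\nu+\alpha\pi\mathrm R$ gives $\PE D_j=\sum_a\alpha^a\nu\mathrm R^a=\mu\pi$.

By the Cauchy--Schwarz inequality, $\|D_j(h)\|^2\le\sum_{a<L}2^{L-a}\|h(X'_a)\|^2$. Given $L>a$, the variable $L-a$ has the law of $L$. Hence
\[
\PE\|D_j(h)\|^2\le\PE[2^L]\,\mu\,\|h\|_2^2=\frac{2}{1-2\alpha}\|h\|_2^2\le4\|h\|_2^2 .
\]
Centering does not increase the second moment.
\end{proof}

The next lemma is the main estimate. For $0\le r\le n$ and a partition $\cP$ of $\{1,\dots,r\}$ into intervals, define
\[
H^{\cP}=\rme^{-r\mu\pi}\prod_{I\in\cP}\Bigl(1+\sum_{j\in I}D_j\Bigr).
\]

\begin{lemma}\label{lem:merge}
For every $k\ge0$, $t>0$ and bounded symmetric $h:\Zset^k\to\Hset$,
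\[
\PE^{1/2}\Bigl[\max_{r,\cP}\frac{\|H^{\cP}_k(h)\|^2}{\Gamma(\cP)}\Bigr]\le3\,t^{-k}\rme^{76nt^2}\|h\|_2 .
\]
\end{lemma}
\begin{proof}
Put $x=2t$, and note that $\mu t\le x$.

\emph{Step 1: expansion over merged intervals.} Define
\[
g_j=\rme^{-\mu\pi}(1+D_j),\qquad\kappa_I=-\rme^{-|I|\mu\pi}\sum_{A\subset I,\ |A|\ge2}\ \prod_{j\in A}D_j .
\]
The factor of $H^{\cP}$ belonging to $I$ is $\rme^{-|I|\mu\pi}(1+\sum_{j\in I}D_j)=\kappa_I+\prod_{j\in I}g_j$, and $\kappa_I=0$ if $|I|=1$. For any family $\cI$ and any $0\le r\le n$, put
\[
J_r=\{1,\dots,r\}\setminus\bigcup_{I\in\cI}I,\qquad\kappa^{\cI}=\prod_{I\in\cI}\kappa_I,\qquad F^{\cI,r}=\kappa^{\cI}\prod_{j\in J_r}g_j .
\]
Then $H^{\cP}=\sum_{\cI\subset\cP}F^{\cI,r}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\frac{\|H_k^{\cP}(h)\|^2}{\Gamma(\cP)}\le\sum_{\cI}\frac{1}{w(\cI)}\max_{0\le r\le n}\|F_k^{\cI,r}(h)\|^2 ,
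\end{equation}
where we have extended the sum to all families. The right-hand side does not depend on $\cP$.

\emph{Step 2: the tours that are not merged.} Fix $\cI$. Write $g_j=\beta+\rme^{-\mu\pi}\bar D_j$ with $\beta=\rme^{-\mu\pi}(1+\mu\pi)$. Then
\[
\prod_{j\in J_r}g_j=\sum_{i=0}^{|J_r|}\beta^{|J_r|-i}\rme^{-i\mu\pi}E_{i,r},\qquad E_{i,r}=\sum_{A\subset J_r,\ |A|=i}\ \prod_{j\in A}\bar D_j .
\]
The Taylor coefficients of $\rme^{-y}(1+y)$ are bounded in absolute value by those of $b(y)=1+y^2\rme^y/2$. So the coefficient of $\pi^{\otimes l}$ in $\beta^{|J_r|-i}\rme^{-i\mu\pi}$ is bounded in absolute value by $a_{i,l}$, where $\sum_la_{i,l}t^l=b(2t)^n\rme^{2it}$. This bound does not depend on $r$, and therefore
\[
\max_r\|F_k^{\cI,r}(h)\|\le\sum_{i+l+d=k,\ i\le n}a_{i,l}\,\max_r\bigl\|(\pi^{\otimes l}E_{i,r}\kappa^{\cI}_d)(h)\bigr\| .
\]
Condition on the tours in $\bigcup_{I\in\cI}I$. The other $\bar D_j$ are independent and centered. Thus $r\mapsto(\pi^{\otimes l}E_{i,r}\kappa_d^{\cI})(h)$ is a martingale, and the terms belonging to different sets $A$ are orthogonal. Doob's inequality, \eqref{eq:submult} and Lemma~\ref{lem:tour} give
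\[
\PE^{1/2}\max_r\bigl\|(\pi^{\otimes l}E_{i,r}\kappa^{\cI}_d)(h)\bigr\|^2\le2\binom ni^{1/2}2^i\,\tn{\kappa_d^{\cI}}\,\|h\|_2 .
\]
Multiplying by $a_{i,l}t^{i+l+d}$ and summing, we obtain
\[
t^k\,\PE^{1/2}\max_r\|F_k^{\cI,r}(h)\|^2\le2\,\|h\|_2\,\tn{\kappa^{\cI}}_t\;b(x)^n\sum_{i=0}^n\binom ni^{1/2}(x\rme^x)^i .
\]
We have $b(x)\le1+x^2\rme^{x^2/2}\le\rme^{x^2}$ and $\rme^{ix}\le\rme^{i/2}\rme^{nx^2/2}$. By the Cauchy--Schwarz inequality with weights $2^{-i}$,
\[
\sum_{i=0}^n\binom ni^{1/2}(\sqrt\rme\,x)^i\le\sqrt2\,(1+2\rme x^2)^{n/2}\le\sqrt2\,\rme^{\rme nx^2}.
\]
Consequently,
\begin{equation}\label{eq:F}
\PE\max_r\|F_k^{\cI,r}(h)\|^2\le8\,t^{-2k}\rme^{10nx^2}\|h\|_2^2\prod_{I\in\cI}\tn{\kappa_I}_t^2 .
\end{equation}

\emph{Step 3: summation over families.} Let $|I|=l$. Every term of $\kappa_I$ contains at least two tours, each at most once. By \eqref{eq:submult} and the inequality $2x\le1/8+8x^2$,
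\[
\tn{\kappa_I}_t\le\rme^{lx}\sum_{i\ge2}\binom li x^i\le\tfrac12l^2x^2\rme^{2lx}\le\tfrac12l^2x^2\rme^{l/8}\rme^{8lx^2}.
\]
The intervals of a family have total length at most $n$, and $\sum_{l\ge2}l^4\rme^{-3l/4}\le144$. Grouping families by their cardinality $c$ gives
\begin{align*}
\sum_{\cI}\frac1{w(\cI)}\prod_{I\in\cI}\tn{\kappa_I}_t^2
&\le\rme^{16nx^2}\sum_{c\ge0}\frac1{(c!)^2}\Bigl(\frac{n^2x^4}4\sum_{l\ge2}l^4\rme^{-3l/4}\Bigr)^c\\
&\le\rme^{16nx^2}\sum_{c\ge0}\frac{(6nx^2)^{2c}}{(c!)^2}\le\rme^{28nx^2}.
\end{align*}
With \eqref{eq:CS} and \eqref{eq:F}, the expectation in the lemma is at most $8t^{-2k}\rme^{38nx^2}\|h\|_2^2$. It remains to take square roots and use $x^2=4t^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
\emph{Step 1: expansion of $\Lambda_M$.} For a finite signed measure $\chi$ on $\Zset$, define an operator on bounded statistics by
\[
\partial_\chi\phi(\cdot)=\int\{\phi(\cdot,x)-\phi(\cdot)\}\,\chi(\rmd x).
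\]
These operators are bounded for the supremum norm, and they commute. The operator $1+\partial_\pi$ adds an independent point with law $\pi$, so $\rme^{\lambda\partial_\pi}\phi(\emptyset)=\PE\phi(\eta)$. It follows that
\[
\rme^{\lambda\partial_\pi}\partial_{\chi_1}\cdots\partial_{\chi_k}\phi(\emptyset)=(\chi_1\otimes\dots\otimes\chi_k)(\phi_k).
\]
With $\chi_B=\sum_{i\in B}\delta_{X_i}$, definition \eqref{eq:Lambda} reads $\Lambda_M=\prod_{B\text{ inner}}(1+q\partial_{\chi_B})\phi(\emptyset)$. Insert the identity operator $\rme^{\lambda\partial_\pi}\rme^{-qn\partial_\pi}$ and expand the second exponential, which converges in operator norm. This gives
\begin{equation}\label{eq:expansion}
\Lambda_M=\sum_{k\ge0}q^kG_k^M(\phi_k),\qquad G^M=\rme^{-n\pi}\prod_{B\text{ inner}}(1+\chi_B).
\end{equation}

\emph{Step 2: bound on each term.} Let $N=n-1-|\omega|$ be the number of the tour containing time $n$. It is binomial with mean $(n-1)/\mu$.

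Suppose that $\omega\in\cM_u$, and let $M\in\cM_u$. By Lemma~\ref{lem:links}, the end blocks of $\omega\cup M$ have at most $u$ points, so they are distinct. The inner blocks are unions of complete tours. Together they consist of tours $j_0+1,\dots,j_0+r$, where $0\le j_0<u$ and $0\le N-r\le2u-1$. They induce a partition $\cP$ of $\{1,\dots,r\}$. A block has no more tours than points, so Lemma~\ref{lem:links} gives $\Gamma(\cP)\le\rme^{2u}$.

With $H^{\cP}$ built from $D_{j_0+1},\dots,D_{j_0+n}$, we have
\[
G^{\omega\cup M}=\rme^{(r\mu-n)\pi}H^{\cP},\qquad|r\mu-n|\le\Xi:=\mu|N-\PE N|+4u .
\]
Hoeffding's lemma, together with $\mu^2\le2$, $8t\le1+16t^2$ and $u\le n/2$, yields
\[
\sum_{l\ge0}\frac{t^l}{l!}\,\PE^{1/2}[\Xi^{2l}]\le2\,\PE^{1/2}[\rme^{4t\Xi}]\le2\sqrt2\,\rme^{8ut+2nt^2}\le3\,\rme^{u+10nt^2}.
\]
Let $h_l$ be obtained from $\phi_k$ by integrating $l$ variables against $\pi$, so that $\|h_l\|_2\le\|\phi_k\|_2$. Then
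\[
\|G_k^{\omega\cup M}(\phi_k)\|\le\sum_{l=0}^k\frac{\Xi^l}{l!}\,\|H^{\cP}_{k-l}(h_l)\| .
\]
Define $R_k=\mathbf 1_{\{\omega\in\cM_u\}}\max_{M\in\cM_u}q^k\|G_k^{\omega\cup M}(\phi_k)\|$. Apply the Cauchy--Schwarz inequality to each term, and Lemma~\ref{lem:merge} for each of the $u\le\rme^u$ values of $j_0$. This gives
\[
\PE R_k\le9\,\rme^{3u}q^kt^{-k}\rme^{86nt^2}\|\phi_k\|_2 .
\]
For $k\ge1$ choose $t^2=k/(172n)$. Since $172\,\rme\,q\le1/4$ and $k!\le k^k$, we obtain $\PE R_k\le9\,\rme^{3u}2^{-k}v_k$. Therefore
\begin{equation}\label{eq:R}
\PE\sum_{k\ge1}R_k\le3\sqrt3\,\rme^{3u}v,\qquad\PE\sum_{k\ge2}R_k\le3\,\rme^{3u}\rho .
\end{equation}

\emph{Step 3: selection.} Suppose that $\omega\in\cM_u$, and that $y\in\Hset$ and $\Delta\ge0$ satisfy $\|\Lambda_{\omega\cup M}-y\|\le\Delta$ for all $M\in\cM_u$. This includes $M=\omega$. So the criterion in \eqref{eq:select} is at most $2\Delta$ at $\omega$, and hence also at $\hat M$. It follows that
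\[
\|\hat\Lambda_u-y\|\le\|\Lambda_{\hat M}-\Lambda_{\hat M\cup\omega}\|+\|\Lambda_{\hat M\cup\omega}-y\|\le3\Delta .
\]
By \eqref{eq:expansion} we may take $y=\phi_0$ and $\Delta=\sum_{k\ge1}R_k$.

The terms $k=0,1$ of \eqref{eq:expansion} differ from $Y$ only through the at most $2u$ points of the end blocks. So we may also take $y=Y$ and $\Delta=2qu\|\phi_1\|_\infty+\sum_{k\ge2}R_k$. Both \eqref{eq:key1} and \eqref{eq:key2} now follow from \eqref{eq:R}, Markov's inequality and Lemma~\ref{lem:links}.
\end{proof}

\subsection{Proof of Propositions~\ref{prop:extract}, \ref{prop:V} and~\ref{prop:W}}\label{sec:examples}
\begin{proof}[Proof of Proposition~\ref{prop:extract}]
Let $L>n$ be large, and let $\zeta_j$, $j\in\mathbb Z/L\mathbb Z$, be independent uniform labels in $[0,1]$. Let $\pi$ be uniform on the labels. Set $\Q(\zeta_j,\cdot)=\frac34\pi+\frac14\delta_{\zeta_{j+1}}$, and $\Q(z,\cdot)=\pi$ at all other points. Then \Aref{A1} holds with $\tau=1$. Let $\mathsf E$ be the set of $m$-tuples of labels whose indices are at pairwise cyclic distance greater than $n$. We have $\pi^{\otimes m}(\mathsf E)\ge1-m^2(2n+1)/L$.

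Generate first the path of indices and the set $\omega$ of steps that use the move $j\to j+1$. Outside an event of probability at most $n^2/L$, the $n$ indices are distinct. Given such a path and $\omega$, the observations are independent and uniform on $[0,1]$, and the unobserved labels are independent of the output of $F$.

Thus, almost surely, the output can lie in $\mathsf E$ only if it consists of the observations at $m$ distinct times, and no gap between two consecutive chosen times is made entirely of steps in $\omega$. The conditional law of the chosen times does not depend on $\omega$. At least $(m-1)/2$ of the gaps have length at most $2n/(m-1)\le\frac14\log_2m$. For fixed times, these gaps lie in $\omega$ independently, each with probability at least $m^{-1/2}$.

Averaged over the labels, the probability that the output lies in $\mathsf E$ is therefore at most $n^2/L+\exp\{-(m-1)/(2\sqrt m)\}$. This is less than $1/4$ for large $L$. Fix distinct labels for which this probability is at most $1/4$.
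\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:V}]
Let $m=2^L$, $\Zset=\{0,\dots,L\}$ and $V(i)=\rme\,2^i$. From $i\ge1$ the chain moves to $i-1$. From $0$ it jumps to $L$ with probability $a$ and otherwise stays. The two kernels have $a=0$ and $a=1/(mL)$.

For a signed measure $\chi$ of total mass zero, put $\|\chi\|_*=\sum_{i\ge1}2^i|\chi(i)|$. Then $|\chi(0)|\le\frac12\|\chi\|_*$, so $\rme\|\chi\|_*\le\|\chi\|_V\le\frac32\rme\|\chi\|_*$, and
\[
\|\chi\Q\|_*\le\tfrac12\|\chi\|_*+a2^L|\chi(0)|\le\tfrac34\|\chi\|_* .
\]
Since $(3/4)^5\le1/4$, this gives \Aref{A2}. Also $\pi(i)=a\pi(0)$ for $i\ge1$, so $\pi(V)\le2\rme$.

The two invariant distributions give the state $0$ masses $1$ and $m/(m+1)$. Checking whether all of $2m$ independent observations are zero has error probability at most $1/4$. Under the second kernel, a stationary trajectory of $n$ steps is not identically zero with probability at most $a(L+n)$. A test with error probability at most $1/3$ thus needs $a(L+n)\ge1/3$.
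\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
Let $L=n+3$. On $\mathsf S=\{0,1\}^L$, consider the chain that moves from $x$ to $x'=(\epsilon,x_1,\dots,x_{L-1})$, where $\epsilon$ is a fair bit. Call two points \emph{far} if neither can be reached from the other in fewer than $n$ steps, zero steps included. Two independent uniform points are far with probability at least $1-2^{n+1-L}=3/4$.

Let $\Zset=\mathsf S\times\{0,1\}^{\mathsf S}$. For a matrix $A\in\{0,1\}^{\mathsf S\times\mathsf S}$, let $\Q_A$ move $(x,a)$ to $(x',A(x',\cdot))$. Its invariant distribution is uniform on the points $(x,A(x,\cdot))$. For $b\in\{0,1\}$, family $b$ consists of the $\Q_A$ such that $A(x,y)+A(y,x)\equiv b\pmod2$ for all far pairs.

Two far observations reveal $b$. A trajectory of $n$ steps contains no far pair. So if $A$ is uniform in family $b$, the rows seen along a stationary trajectory are independent and uniform, whatever $b$ is. This proves both claims about error probabilities.

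Regard $(x,a)$ as a word of $L+1$ letters, the last being $a$. Let the distance between two different words be $2^{1-i}$, where $i$ is the first position at which they differ. If two copies of the chain use the same bit $\epsilon$, their distance is at least halved.

For the last assertion, replace the chain on $\mathsf S$ by the lazy random walk on a member of a family of cubic expander graphs \cite{HLW} with at least $4^{n+2}$ vertices. The argument about error probabilities is unchanged, and the spectrum of $\Q_A$ in $\mathrm L^2(\pi)$ is that of the walk.
\end{proof}

\appendix
\section{Auxiliary results}\label{app}

\begin{lemma}\label{lem:doeblin}
Under \Aref{A1}, there is a probability measure $\nu$ such that $\Q^k(z,\cdot)\ge(1-\alpha)\nu$ for all $z$ and all $k\ge14\tau$.
\end{lemma}
\begin{proof}
Let $f(z,y)$ be the minimum of $1$ and a jointly measurable $\pi$-density of the absolutely continuous part of $\Q^{7\tau}(z,\cdot)$. By \Aref{A1}, $\int f(z,y)\pi(\rmd y)\ge1-\alpha/2$. Since $ab\ge b-(1-a)$ for $a,b\in[0,1]$,
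\[
\Q^{14\tau}(z,\rmd x)\ge\Bigl\{\int f(z,y)f(y,x)\pi(\rmd y)\Bigr\}\pi(\rmd x)\ge\Bigl\{\int f(y,x)\pi(\rmd y)-\frac\alpha2\Bigr\}_+\pi(\rmd x).
\]
The last measure does not depend on $z$ and has mass at least $1-\alpha$. Normalize it to get $\nu$. For larger $k$, write $\Q^k=\Q^{k-14\tau}\Q^{14\tau}$.
\end{proof}

We use the following consequence of Hoeffding's decomposition \cite{H48}. Let $\|\varphi\|_\infty\le1$, and let $\varphi^{(j)}$ be its canonical component of order $j$. Then $\sum_{j\ge1}\binom mj\|\varphi^{(j)}\|_2^2\le1$ and $\psi=m\varphi^{(1)}$. For $k\ge m$ independent observations, the $U$-statistic $U_k$ is an orthogonal sum whose term of order $j$ has second moment $\binom mj^2\binom kj^{-1}\|\varphi^{(j)}\|_2^2$. As $\binom mj/\binom kj\le(m/k)^j$, we have
\begin{equation}\label{eq:hoeff-dec}
\|\psi\|_2^2\le m,\qquad\PE\Bigl\|U_k-\theta-\frac1k\sum_{i=1}^k\psi(x_i)\Bigr\|^2\le\Bigl(\frac mk\Bigr)^2 .
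\end{equation}

\begin{lemma}\label{lem:U}
Let $\|\varphi\|_\infty\le1$ and $\lambda\ge2m$. Let $\phi$ be the $U$-statistic of $\varphi$, set to $0$ on samples of size less than $m$. Then $\PP(K<m)\le\rme^{-\lambda/8}$, and
\[
\phi_0=\PP(K\ge m)\,\theta,\qquad\phi_1=\PP(K=m-1)\,\theta+\frac{\PP(K\ge m)}\lambda\,\psi,\qquad\rho\le\frac{Cm}\lambda .
\]
\end{lemma}
\begin{proof}
Chernoff's bound gives $\PP(K<\lambda/2)\le\rme^{-\lambda/8}$. The formulas for $\phi_0$ and $\phi_1$ follow from
\[
\PE\phi(\eta,x)=\PE\Bigl[\mathbf 1_{\{K+1\ge m\}}\Bigl(\theta+\frac{\psi(x)}{K+1}\Bigr)\Bigr],\qquad\PE\Bigl[\frac{\mathbf 1_{\{K+1\ge m\}}}{K+1}\Bigr]=\frac{\PP(K\ge m)}\lambda .
\]
The statistic $\tilde\phi=\phi-\theta-\lambda^{-1}\sum_i\psi(x_i)$ has the same kernels of order at least two as $\phi$. So $\rho^2\le\PE\|\tilde\phi(\eta)\|^2$ by \eqref{eq:fock}. On $\{K\ge\lambda/2\}$, \eqref{eq:hoeff-dec} and orthogonality give
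\[
\PE\bigl[\|\tilde\phi(\eta)\|^2\mid K\bigr]\le\frac{m^2}{K^2}+\Bigl(\frac1K-\frac1\lambda\Bigr)^2Km\le\frac{4m^2}{\lambda^2}+\frac{2m(K-\lambda)^2}{\lambda^3}.
\]
On $\{K<\lambda/2\}$ we have $\|\tilde\phi(\eta)\|\le3m$. Hence $\rho^2\le6m^2/\lambda^2+9m^2\rme^{-\lambda/8}$.
\end{proof}

\begin{lemma}\label{lem:linear}
Assume \Aref{A1} and $\|\varphi\|_\infty\le1$. Then $\sigma_\pi^2(\psi)\le8m\tau$. Moreover, $S_n=\sum_{k<n}\psi(Z_k)$ satisfies, for all $\xi$ and $s>0$,
\[
\PP_\xi\bigl(\|S_n\|>s\{n^{1/2}\sigma_\pi(\psi)+m\tau\}\bigr)\le4^{-\lfloor s/8\rfloor}+(22/s)^2 .
\]
\end{lemma}
\begin{proof}
The operator $\Q^k-\pi$ has norm at most $2$ on $\mathrm L^1(\pi)$ and at most $2\cdot4^{-\lfloor k/\tau\rfloor}$ on $\mathrm L^\infty(\pi)$. By interpolation, its norm on $\mathrm L^2(\pi)$ is at most $2\cdot2^{-\lfloor k/\tau\rfloor}$. Summing over $k$ and using \eqref{eq:hoeff-dec} gives the first claim.

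The function $g=\sum_{k\ge0}\Q^k\psi$ solves the Poisson equation $g-\Q g=\psi$, and $\|g\|_\infty\le16m\tau/3$. We have
\[
S_n=\sum_{k<n}\{g(Z_{k+1})-\Q g(Z_k)\}+g(Z_0)-g(Z_n).
\]
Under $\PP_\pi$ the martingale increments have second moment $\sigma_\pi^2(\psi)$, so $\PE_\pi^{1/2}\|S_n\|^2\le n^{1/2}\sigma_\pi(\psi)+11m\tau$.

Let $j=\lfloor s/8\rfloor$. Shifting time by $j\tau$ changes $S_n$ by at most $4jm\tau\le sm\tau/2$. By \Aref{A1}, the probability of any event for the shifted chain is within $4^{-j}$ of its stationary probability. Chebyshev's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:vote}
If an estimator with countable range has error probability at most $\delta\le2/5$, then the most frequent value among $50j$ independent copies has error probability at most $\delta^j$.
\end{lemma}
\begin{proof}
By Chernoff's bound, at least half of the copies fail with probability at most $\{4\delta(1-\delta)\}^{25j}$. The function $4\delta^{24/25}(1-\delta)$ increases on $(0,2/5]$ and is less than $1$ at $2/5$. Hence $4\delta(1-\delta)\le\delta^{1/25}$.
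\end{proof}

\end{document}
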